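\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{ntheorem}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem{nproposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\pagestyle{plain}

\title{The Embedding Dimension \\ of a Bergman Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the smallest sphere in which the Bergman complex, or
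logarithmic limit-set, of an arbitrary irreducible variety can be
embedded. Over every algebraically closed field, no continuous
embedding does better than a generic linear projection. Over $\C$ the
answer is $S^{a-1}$, where $a$ is the dimension of the amoeba, so this
dimension is a topological invariant of the Bergman complex. We also
give a general criterion for intrinsic linking, and we solve the
embedding problem for all matroids, realizable or not. In particular,
the space of phylogenetic trees $\T_n$ embeds in $\R^{2n-4}$ but not in
$\R^{2n-5}$.
\end{abstract}

\section{Introduction}

The behavior at infinity of a subvariety $X$ of a torus is recorded by
its \emph{logarithmic limit-set} \cite{Bergman}, now also called its
\emph{Bergman complex} $\B(X)$. The cone over this set is the tropical
variety of $X$. Bieri and Groves \cite{Bieri} showed that $\B(X)$ is a
polyhedral complex, and Bergman asked what can be said about its
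geometric structure. For linear spaces, and more generally for
matroids, Ardila and Klivans \cite{Ardila} identified it with the order
complex of the lattice of flats, and concluded that it has the homotopy
type of a wedge of spheres.

Later work on Bergman's question has mostly concerned connectivity
\cite{CartwrightPayne, MaclaganYu} and homology
\cite{Adiprasito, Hacking, Hiatt, Payne}. Much less is known about the
homeomorphism type. The closest earlier result is due to Tancer and
Vorwerk \cite{Tancer}: the order complex of a \emph{thick} geometric
lattice of rank $r$ does not embed in $\R^{2r-4}$. The classical
non-embeddable complexes of van Kampen and Flores
\cite{Flores, vanKampen}, among them the graphs $K_5$ and $K_{3,3}$, are
also Bergman complexes of linear spaces; see \cite{Grunbaum} for their
joins. Topological restrictions of another kind, on dual complexes of
degenerating surfaces, appear in \cite{Cartwright}.

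We show that the van Kampen--Flores theorem has an exact analogue for
every irreducible variety, with no smoothness or genericity hypothesis.
For a rational fan $\Sigma$ in $\R^n$, put
\[
a(\Sigma) := \min_R \, \big( \dim R + 2 \dim \Sigma/R \big),
\]
where $R$ ranges over the rational subspaces of $\R^n$, and $\Sigma/R$
is the image of $\Sigma$ in $\R^n/R$. Draisma, Rau and Yuen \cite{DRY}
proved that if $\Sigma$ is the tropical variety of a complex variety
$X$, then $a(\Sigma)$ is the dimension of the amoeba of $X$.

In Section \ref{section:sides} we cut a boundary complex of $X$ into a
positive and a negative side by a linear functional, and we prove a
Lefschetz theorem which holds coherently for all the functionals. The
idea of letting the functional range over a sphere and applying a
Borsuk--Ulam argument comes from the theory of the Colin de Verdi\`ere
invariant of graphs \cite{CdV, Holst, Lovasz}. Lefschetz theorems for
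half-spaces were studied for matroids in \cite{Adiprasito}.

Section \ref{section:variety} contains the main theorem. If $\Sigma$ is
the tropical variety of an irreducible variety $X$ over any
algebraically closed field, then
\[
\B(X) \text{ embeds in } S^{m-1}
\quad \Longleftrightarrow \quad m \geq a(\Sigma).
\]
Thus the homeomorphism type of $\B(X)$ determines the dimension of the
amoeba. As a special case we list the surfaces whose Bergman complex is
a planar graph. The lower bound also holds for the dual complex of a
compactification, and its proof gives an extension to varieties of the
Conway--Gordon--Sachs theorem on links in $K_6$.

In Section \ref{section:matroid} we solve the same problem for an
arbitrary matroid, by a separate and elementary argument. The result is
a Kuratowski theorem for Bergman complexes, with finitely many
obstructions in each rank, which contains the theorem of Tancer and
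Vorwerk. In Section \ref{section:trees} we apply it to the space of
phylogenetic trees.

We use \cite{Maclagan} for tropical geometry, \cite{Oxley} for matroids
and \cite{Matousek} for deleted joins. \'Etale cohomology is needed only
for ground fields other than $\C$.

\section{The two sides of a boundary complex} \label{section:sides}

Throughout, $k$ is an algebraically closed field, homology and
cohomology have coefficients in $\FF$, and an \emph{embedding} is an
injective continuous map.

\begin{definition}
The \emph{Bergman fan} $\tB(X)$ of an irreducible closed subvariety
$X \subseteq (k^*)^n$ is the set of $w \in \R^n$ such that, for every
nonzero Laurent polynomial vanishing on $X$, the maximum of
$\langle m, w\rangle$ over its exponents $m$ is attained at least twice.
The \emph{Bergman complex} is $\B(X) := \tB(X) \cap S^{n-1}$.
\end{definition}

We will use the following standard facts.

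\begin{theorem}\cite{Bieri, Tevelev}, \cite[Chapters 3 and 6]{Maclagan}
The set $\tB(X)$ is the support of a rational fan of dimension $\dim X$.
For a homomorphism of tori $\varphi$, the Bergman fan of
$\overline{\varphi(X)}$ is the image of $\tB(X)$ under the corresponding
linear map. The closure of $X$ in the toric variety of any rational fan
with support $-\tB(X)$ is complete.
\end{theorem}

It costs nothing to work in a slightly more general setting. Let $X$ be
an irreducible variety and $t : X \to (k^*)^n$ a morphism, with
$n \geq 1$. For $m \in \Z^n$, write $t^m$ for the corresponding monomial
function on $X$.

\begin{definition}
A \emph{boundary complex} of $(X,t)$ is a finite simplicial complex $K$
with the following data: a complete variety $\overline{X}$ containing
$X$ as a dense open set and, for each vertex $v$ of $K$, a closed set
$D_v \subseteq \overline{X} - X$ and a vector $\lambda_v \in \Z^n$. We
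require that for every $y \in \overline{X}$:
\begin{enumerate}
\item[(B1)] The set $\tau(y) := \{v : y \in D_v\}$ is a face of $K$,
possibly empty.
\item[(B2)] If $\langle m, \lambda_v \rangle \leq 0$ for all
$v \in \tau(y)$, then $t^m$ is regular at $y$.
\end{enumerate}
\end{definition}

There are two examples to keep in mind. First, if $X$ is closed in
$(k^*)^n$, every rational triangulation of $\B(X)$ is a boundary
complex. Here the $\lambda_v$ generate the rays, $\overline{X}$ is the
closure of $X$ in the toric variety of the negated fan, and the $D_v$
are cut out by the toric divisors. Second, let $\overline{X}$ be a
normal compactification of $X$, and let the $D_v$ be the prime divisors
in $\overline{X} - X$. Their nerve is a boundary complex, with
$\lambda_v = -(\mathrm{ord}_{D_v} t_1, \ldots, \mathrm{ord}_{D_v} t_n)$.
When the $D_v$ have simple normal crossings and connected intersections,
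this is the usual dual complex.

\medskip

Fix a boundary complex $K$, and let $\Sigma$ be the Bergman fan of
$\overline{t(X)}$. Choose a complete, rational, simplicial fan $\Delta$
in $(\R^n)^*$ which is invariant under $\ell \mapsto -\ell$ and refines
the arrangement of the hyperplanes $\lambda_v^\perp$, for
$\lambda_v \neq 0$. The letter $\sigma$ will always denote a nonzero
cone of $\Delta$. If $m_1, \ldots, m_s$ are the primitive generators of
$\sigma$, put
\[
f_\sigma := (t^{m_1}, \ldots, t^{m_s}) : X \to \A^s, \qquad
d_\sigma := \dim \overline{f_\sigma(X)} = \dim \Sigma/\sigma^\perp.
\]
Taking $R = \sigma^\perp$ in the definition of $a(\Sigma)$ gives
\begin{equation}\label{eq:count}
(n - \dim \sigma) + 2 d_\sigma \geq a(\Sigma).
\end{equation}

A vertex $v$ is \emph{$\sigma$-positive} if
$\langle \ell, \lambda_v \rangle > 0$ for $\ell$ in the relative
interior of $\sigma$; equivalently, if
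$\langle m_i, \lambda_v\rangle > 0$ for some $i$. Let $cK$ be the cone
over $K$. It consists of the nonnegative vectors $x = (x_v)$ whose
support is a face, and we identify $K$ with the set where
$\sum x_v = 1$. The \emph{positive side} of $\sigma$ is
\[
O_\sigma := \{ x \in cK \, : \, x_v > 0 \text{ for some
$\sigma$-positive } v \}.
\]
If $\sigma \subseteq \sigma'$, then $O_\sigma \subseteq O_{\sigma'}$.

By a \emph{diagram} $P$ we mean a functor $\sigma \mapsto P_\sigma$ from
the poset of nonzero cones of $\Delta$ to nonnegatively graded chain
complexes over $\FF$. The singular chain complexes
$C_\sigma := C_*(cK, O_\sigma)$ form a diagram $C$. Any point of $cK$
gives a map to $C$ from the constant diagram $\FF$.

We have no control over the homology of $C$ itself. What we will show is
that the class of a point passes through a highly connected diagram.
Over $\C$, this comes from the following case of the Lefschetz theorem
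with large fibers of Goresky and MacPherson.

\begin{theorem}\cite[Part II, Section 1.1]{Goresky}
Let $U$ be a smooth connected complex variety, and let $f : U \to \C^s$
be a morphism whose nonempty fibers all have dimension $\dim U - e$. For
all large $N$, the pair $(U, \{u : \|f(u)\| > N\})$ is
$(e-1)$-connected.
\end{theorem}

\begin{nproposition}\label{prop:lefschetz}
There is a diagram $P$ with
\[
H_q(P_\sigma) = 0 \quad \text{for all } q < d_\sigma,
\]
such that the map $\FF \to C$ given by some point of $cK$ factors as
$\FF \to P \to C$ in the category of diagrams with quasi-isomorphisms
inverted.
\end{nproposition}

\begin{proof}
There are finitely many cones, so by generic flatness we can choose a
smooth dense open set $U \subseteq X$ on which, for every $\sigma$, all
nonempty fibers of $f_\sigma$ have dimension $\dim X - d_\sigma$.

\medskip

\noindent \emph{The case $k = \C$.} Choose a metric on the compact space
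$\overline{X}(\C)$, and put
$\rho_v(y) := \max(0, \epsilon - \mathrm{dist}(y, D_v))$. If $\epsilon$
is small, any family of sets $D_v$ which come within $\epsilon$ of one
point has a common point. So by (B1), $\rho = (\rho_v)$ is a continuous
map $\overline{X}(\C) \to cK$. The complement of $\rho^{-1}(O_\sigma)$
is compact, and it misses $D_v$ for every $\sigma$-positive $v$. By
(B2), $f_\sigma$ is bounded on it. Hence, for large $N$, the sets
\[
V_\sigma := \{ u \in U(\C) \, : \, \|f_\sigma(u)\| > N \}
\]
satisfy $\rho(V_\sigma) \subseteq O_\sigma$. They increase with
$\sigma$. Let $P_\sigma := C_*(U(\C), V_\sigma)$. Its homology vanishes
below degree $d_\sigma$ by the theorem above. A point $u \in U(\C)$
gives a map $\FF \to P$, and $\rho$ gives a map $P \to C$. The composite
is given by the point $\rho(u)$.

\medskip

\noindent \emph{An arbitrary field.} Let $Y$ be the closure in
$\overline{X} \times \prod_\sigma \PP^{\dim \sigma}$ of the graph of all
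the $f_\sigma$. Pull the $D_v$ back to $Y$; conditions (B1) and (B2)
still hold. Each $f_\sigma$ extends to $\bar f_\sigma : Y \to \PP^s$.
Let $E_\sigma$ be the preimage of the hyperplane at infinity. It is the
set of points where some $t^{m_i}$ is not regular, so it increases with
$\sigma$.

Let $\Pi$ be the poset of faces of $K$, including $\emptyset$, with the
topology whose closed sets are the upper sets. Let $\Pi_\sigma$ be the
closed set of faces having a $\sigma$-positive vertex. The map
$\tau : Y \to \Pi$ is Zariski continuous, and
$\tau(E_\sigma) \subseteq \Pi_\sigma$ by (B2). Let $C'_\sigma$ be the
simplicial chain complex of the pair of order complexes of
$(\Pi, \Pi_\sigma)$. Its dual computes the sheaf cohomology
$R\Gamma(\Pi, \Pi_\sigma; \FF)$, naturally in $\sigma$. Placing each
face at its indicator vector in $cK$ gives a map $C' \to C$, which takes
the vertex $\emptyset$ to the origin.

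Define $\pi : Y' \to Y$ as follows. If $\mathrm{char}\, k \neq 2$, it is
the inclusion of $U$. If $\mathrm{char}\, k = 2$, it is the
normalization $Y^+$ of $Y$ in an algebraic closure of its function
field. Choose a $k$-point $u$ of $Y'$ lying over $U$. Pulling back along
$\tau$ and $\pi$, and then restricting to $u$, we get maps
\[
R\Gamma(\Pi, \Pi_\sigma; \FF) \longrightarrow
Q_\sigma := R\Gamma_{\text{\'et}}(Y, E_\sigma; R\pi_* \FF)
\longrightarrow \FF.
\]
Here $R\Gamma(Y, E_\sigma; -)$ means $R\Gamma(Y, j_! j^* -)$, where $j$
is the inclusion of $Y - E_\sigma$. With functorial resolutions these
maps are natural in $\sigma$, and their composite is evaluation at
$\emptyset$. Let $P_\sigma$ be the dual of $Q_\sigma$. We obtain
$\FF \to P \to C' \to C$, and it remains to show that
$H^q(Q_\sigma) = 0$ for $q < d_\sigma$. We may assume $d_\sigma \geq 1$.

Suppose $\mathrm{char}\, k \neq 2$. Since $Y$ and $\bar f_\sigma$ are
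proper,
\[
Q_\sigma = R\Gamma_c(\A^s, R(f_\sigma|_U)_* \FF).
\]
The complex $\FF[\dim X]$ is perverse on $U$. Direct image under a map
with fibers of dimension at most $\delta$ lowers perverse degrees by at
most $\delta$ \cite[4.2.4]{BBD}. So $R(f_\sigma|_U)_* \FF$ lies in
perverse degrees $\geq d_\sigma$. By Artin's vanishing theorem
\cite[4.1.2]{BBD}, its compactly supported cohomology on the affine
variety $\A^s$ lies in degrees $\geq d_\sigma$.

Suppose $\mathrm{char}\, k = 2$. Since $\pi$ is integral, $Q_\sigma$ is
the cohomology of $j_!\FF$ on $Y^+$. Let $I$ be the ideal of the
pullback of the divisor $E_\sigma$ to $Y^+$; it is the pullback of
$\cO_{\PP^s}(-1)$. The Artin--Schreier sequence
\[
0 \longrightarrow j_! \FF \longrightarrow I
\xrightarrow{\ x^2 - x\ } I \longrightarrow 0
\]
is exact in the \'etale topology; over $E_\sigma$ this is Hensel's
lemma. So it is enough to show that $H^q(Y^+, I) = 0$ for
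$q < d_\sigma$. In positive characteristic, the higher direct images of
the structure sheaf under a proper morphism are killed by a finite cover
of the source \cite{Bhatt}. Hence the derived direct image of
$\cO_{Y^+}$ on $W := \bar f_\sigma(Y)$ is $\cO_{W^+}$, and
$H^q(Y^+, I) = H^q(W^+, \cO(-1))$. By the theorem of Hochster and Huneke
\cite{Hochster} (see also \cite{Bhatt}), the inverse of an ample line
bundle on $W$ has no cohomology on $W^+$ in degrees below
$\dim W = d_\sigma$.
\end{proof}

\medskip

We now play the two sides against each other. For a diagram $P$, let
\[
\widetilde{D}(P) := \bigoplus_\sigma \,
(P_\sigma \otimes P_{-\sigma})[n - \dim \sigma],
\]
where the bracket raises degrees by $n - \dim \sigma$. The differential
is the internal one, plus the structure maps from $\sigma$ to all the
cones $\sigma' \supset \sigma$ of one higher dimension. Exchanging
$\sigma$ with $-\sigma$, and the two tensor factors, is a free
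involution. Let $D(P)$ be the quotient complex.

The complex $D(P)$ is filtered by $n - \dim\sigma$, with one graded
piece $(P_\sigma \otimes P_{-\sigma})[n - \dim\sigma]$ for each pair
$\pm\sigma$. By the K\"unneth formula, $D$ preserves quasi-isomorphisms.
For the diagram $P$ of Proposition \ref{prop:lefschetz}, the same
filtration and (\ref{eq:count}) give
\begin{equation}\label{eq:vanish}
H_q(D(P)) = 0 \quad \text{for all } q < a(\Sigma).
\end{equation}
On the other hand, $D(\FF)$ is the cellular chain complex of
$\R\PP^{n-1}$, for the cell structure dual to $\Delta$. For
$0 \leq m < n$, let $\gamma_m$ be the generator of $H_m(D(\FF))$.

\begin{definition}
A continuous map $g : cK \to \R^m$ is \emph{separating} if
$g(x) \neq g(y)$ whenever $x$ and $y$ have disjoint supports and are not
both zero.
\end{definition}

\begin{nproposition}\label{prop:euler}
If $g : cK \to \R^m$ is separating and $m < n$, then the image of
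$\gamma_m$ in $H_m(D(C))$ is nonzero, whichever point of $cK$ is used to
define $\FF \to C$.
\end{nproposition}

\begin{proof}
Let $S$ be the unit sphere of $(\R^n)^*$. For $x \in cK$ and
$\ell \in S$, define $x^\ell \in cK$ by
\[
x^\ell_v := x_v \cdot \max(0, \langle \ell, \lambda_v \rangle).
\]
For any $x$ and $y$, the points $x^\ell$ and $y^{-\ell}$ have disjoint
supports. Let $\cX := cK \times cK \times S$, with the free involution
$\iota(x,y,\ell) = (y,x,-\ell)$. Let $\cY \subseteq \cX$ be the set
where $x^\ell$ and $y^{-\ell}$ are not both zero. The map
\[
G(x,y,\ell) := g(x^\ell) - g(y^{-\ell})
\]
satisfies $G \circ \iota = -G$, and it has no zero on $\cY$. So $G$ is a
section of the sum of $m$ copies of the sign line bundle on $\cX/\iota$,
which does not vanish on $\cY/\iota$. Pulling back the Thom class, we
get a class $\varepsilon \in H^m(\cX/\iota, \cY/\iota)$. Its image in
$H^m(\cX/\iota)$ is $w^m$, where $w$ is the first Stiefel--Whitney class
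of the double cover.

Choose barycenters for $\Delta$ symmetrically. Let $\sigma^* \subseteq S$
be the closed dual cell of $\sigma$, regarded as a chain in the
barycentric subdivision. Each of its points lies in the relative
interior of a cone containing $\sigma$. Therefore $\cY$ contains
$O_\sigma \times cK \times \sigma^*$ and
$cK \times O_{-\sigma} \times \sigma^*$. The shuffle product
$c \otimes c' \mapsto c \times c' \times \sigma^*$ then defines a chain
map $\widetilde{D}(C) \to C_*(\cX, \cY)$. It commutes with the
involutions, because the shuffle product is symmetric. So it induces
$D(C) \to C_*(\cX/\iota, \cY/\iota)$, and we may evaluate $\varepsilon$
on $H_m(D(C))$.

If $\FF \to C$ is given by the point $x_0$, the composite
$D(\FF) \to C_*(\cX/\iota, \cY/\iota)$ is induced by the inclusion
$\ell \mapsto (x_0, x_0, \ell)$ of $\R\PP^{n-1}$. Hence $\varepsilon$
takes the value $w^m(\gamma_m) = 1$ on the image of $\gamma_m$.
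\end{proof}

\section{The Bergman complex of a variety} \label{section:variety}

The two propositions combine into a van Kampen--Flores theorem for
boundary complexes.

\begin{ntheorem}\label{theorem:vKF}
Let $K$ be a boundary complex of $(X,t)$, and let $\Sigma$ be the
Bergman fan of $\overline{t(X)}$. If $m < a(\Sigma)$, there is no
separating map $cK \to \R^m$. In particular, $cK$ does not embed in
$\R^m$, and every continuous map $K \to S^{m-1}$ identifies two points
which lie in disjoint faces.
\end{ntheorem}

\begin{proof}
Taking $R = \R^n$ shows that $a(\Sigma) \leq n$, so $m < n$. By
Proposition \ref{prop:lefschetz}, the map
$H_m(D(\FF)) \to H_m(D(C))$ factors through $H_m(D(P))$, which is zero
by (\ref{eq:vanish}). By Proposition \ref{prop:euler}, no separating map
exists.

An embedding of $cK$ is separating. If $f : K \to S^{m-1}$ keeps
disjoint faces disjoint, then its cone $g(sx) := s f(x)$, for $x \in K$
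and $s \geq 0$, is separating.
\end{proof}

For Bergman complexes this bound is attained, and by a linear map.

\begin{nproposition}\label{prop:linear}
Let $\Sigma$ be a rational fan in $\R^n$, and let $\delta$ be the
dimension of the set of differences $\Sigma - \Sigma$. Then
$\delta \leq a(\Sigma)$, and a generic linear map $\R^n \to \R^\delta$
is injective on $\Sigma$. It induces an embedding of
$\Sigma \cap S^{n-1}$ in $S^{\delta - 1}$.
\end{nproposition}

\begin{proof}
The image of $\Sigma - \Sigma$ in $\R^n/R$ is $\Sigma/R - \Sigma/R$, so
$\delta \leq \dim R + 2\dim \Sigma/R$. The set $\Sigma - \Sigma$ lies in
finitely many subspaces of dimension at most $\delta$, and a generic
kernel of codimension $\delta$ meets each of them only at the origin.
The resulting injection takes distinct rays to distinct rays.
\end{proof}

\begin{ntheorem}\label{theorem:main}
Let $X \subseteq (k^*)^n$ be an irreducible closed subvariety of
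positive dimension, and let $\Sigma = \tB(X)$. The following are
equivalent.
\begin{enumerate}
\item[(i)] The Bergman fan $\tB(X)$ embeds in $\R^m$.
\item[(ii)] The Bergman complex $\B(X)$ embeds in $S^{m-1}$.
\item[(iii)] Some linear map $\R^n \to \R^m$ is injective on $\tB(X)$.
\item[(iv)] $m \geq a(\Sigma)$.
\end{enumerate}
Moreover, $a(\Sigma) = \dim(\Sigma - \Sigma)$.
\end{ntheorem}

\begin{proof}
Proposition \ref{prop:linear} gives
$(iv) \Rightarrow (iii) \Rightarrow (ii)$, and taking cones gives
$(ii) \Rightarrow (i)$. A rational triangulation of $\B(X)$ is a
boundary complex whose cone is $\Sigma$, so Theorem \ref{theorem:vKF}
gives $(i) \Rightarrow (iv)$. Finally, $(i)$ holds for
$m = \dim(\Sigma - \Sigma)$, so this number is at least $a(\Sigma)$.
\end{proof}

The \emph{amoeba} of a complex variety $X \subseteq (\C^*)^n$ is its
image under the map $z \mapsto (\log|z_1|, \ldots, \log|z_n|)$. Its
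dimension equals $a(\tB(X))$ by \cite{DRY}. That formula uses the
position of the fan in $\R^n$, and we can now dispense with it.

\begin{corollary}
The dimension of the amoeba of an irreducible complex variety $X$ of
positive dimension is the least $m$ such that $\B(X)$ embeds in
$S^{m-1}$. In particular, varieties with homeomorphic Bergman complexes
have amoebas of the same dimension.
\end{corollary}

If $\dim X = d$, the complex $\B(X)$ has dimension $d-1$. It embeds in
codimension one only for the obvious reasons.

\begin{corollary}
The complex $\B(X)$ embeds in $S^d$ if and only if $X$ lies in a coset
of a subtorus of dimension at most $d+1$, or is stable under a subtorus
of dimension $d-1$. In particular, the Bergman complex of a surface is a
planar graph if and only if the surface lies in a coset of a subtorus of
dimension at most $3$, or is stable under a one-dimensional subtorus.
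\end{corollary}

\begin{proof}
Let $H$ be the subtorus corresponding to a rational subspace $R$. Then
$d' := \dim \Sigma/R$ is the dimension of the image of $X$ in
$(k^*)^n/H$, and $\dim R \geq d - d'$. So $\dim R + 2d' \leq d+1$ holds
in exactly two cases. In the first, $d' = 0$ and $\dim R \leq d+1$, and
$X$ lies in a coset of $H$. In the second, $d' = 1$ and $\dim R = d-1$,
and $X$ is the full preimage of a curve.
\end{proof}

{\bf Example:} Let $X$ be a generic affine subspace of dimension $d < n$,
intersected with $(k^*)^n$. Then $\B(X)$ is the $(d-1)$-skeleton of an
$n$-simplex. If $d' = \dim \Sigma/R$ is less than $d$, then every $d$ of
the $n+1$ rays span at most $d'$ dimensions modulo $R$. So all of them
together do, and $\dim R + 2d' = n + d'$. It follows that
$a(\Sigma) = \min(n, 2d)$. For $n = 2d$, Theorem \ref{theorem:vKF} is the
van Kampen--Flores theorem, and for $d = 2$ it says that $K_5$ is not
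planar. The product of two generic lines in $(k^*)^2$ gives $K_{3,3}$.

\medskip

Since $a(\Sigma) \leq 2d$, every $\B(X)$ embeds in $S^{2d-1}$. There,
two disjoint $(d-1)$-cycles have a linking number. Conway and Gordon
\cite{Conway} and Sachs \cite{Sachs} showed that every embedding of
$K_6$ in $S^3$ contains two linked cycles. The same thing happens for a
large class of varieties.

\begin{ntheorem}\label{theorem:link}
Let $X \subseteq (k^*)^n$ be irreducible and closed, of dimension
$d \geq 1$, and let $\Sigma = \tB(X)$. Suppose that
\[
\dim R + 2 \dim \Sigma/R \geq 2d+1
\]
for every rational subspace $R$ with $\dim \Sigma/R < d$. Then for every
embedding $f : \B(X) \to S^{2d-1}$ there are two reduced $(d-1)$-cycles
of $\B(X)$, lying on opposite sides of a linear hyperplane, whose images
have linking number $1$ modulo $2$.
\end{ntheorem}

\begin{proof}
Let $K$ be a rational triangulation of $\B(X)$, and let
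$g : cK \to \R^{2d}$ be the cone of $f$. Taking $R = \R^n$ shows that
$n > 2d$. So the class $\varepsilon$ from the proof of Proposition
\ref{prop:euler} takes the value $1$ on the image of $\gamma_{2d}$.

Let $D_0(P) \subseteq D(P)$ be the subcomplex indexed by the maximal
cones of $\Delta$. If $\sigma$ is not maximal, then
$(n - \dim \sigma) + 2d_\sigma \geq 2d+1$. This is clear if
$d_\sigma = d$, and it is our hypothesis otherwise. So for the diagram
$P$ of Proposition \ref{prop:lefschetz}, the quotient $D(P)/D_0(P)$ has
no homology in degree $2d$, and $H_{2d}(D_0(P))$ maps onto
$H_{2d}(D(P))$. By naturality, the image of $\gamma_{2d}$ in
$H_{2d}(D(C))$ comes from $H_{2d}(D_0(C))$. Hence $\varepsilon$ is
nonzero on $H_{2d}(C_\sigma \otimes C_{-\sigma})$ for some maximal cone
$\sigma$. Let $\ell$ be its barycenter.

The set $O_\sigma$ deformation retracts onto the subcomplex $K_\sigma$
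induced on the $\sigma$-positive vertices. So
$H_q(C_\sigma) = \widetilde{H}_{q-1}(K_\sigma)$, which is zero for
$q > d$. By the K\"unneth formula, there are $(d-1)$-cycles $z$ of
$K_\sigma$ and $z'$ of $K_{-\sigma}$ with
$\varepsilon(cz \times cz' \times \ell) = 1$, where $cz$ and $cz'$ are
the cones from the origin. On these cones, the straight homotopies from
$x^\ell$ to $x$ and from $y^{-\ell}$ to $y$ preserve supports. So we may
replace $G$ by $g(x) - g(y)$ in computing this value. It is therefore
the intersection number of the cones over $f(z)$ and $f(z')$ in the
$2d$-ball, which is their linking number.
\end{proof}

By the example above, the hypothesis holds for the $(d-1)$-skeleton of
the $(2d+1)$-simplex. This recovers the theorem on $K_6$ and its
higher-dimensional version \cite{Lovasz, Taniyama}. Unlike Theorem
\ref{theorem:main}, Theorem \ref{theorem:link} gives only a sufficient
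condition.

\section{The Bergman complex of a matroid} \label{section:matroid}

Let $M$ be a loopless matroid of rank $r$ on $[n]$, and write $r(J)$ for
the rank of a subset. Its Bergman fan $\tB(M)$ is the set of
$w \in \R^n$ for which every element lies in a basis of minimum
$w$-weight. Equivalently, the largest weight in each circuit occurs at
least twice. This set is invariant under the line spanned by
$\one = (1, \ldots, 1)$, and we put $\Sigma_M := \tB(M)/\R\one$. The
Bergman complex $\B(M)$ is the link of the origin in $\Sigma_M$. Write
$e_F$ for the indicator vector of a set $F$.

\begin{theorem}\cite[Theorem 1]{Ardila}
The cones spanned by $-e_{F_1}, \ldots, -e_{F_j}$, for the chains
$F_1 \subset \cdots \subset F_j$ of proper nonempty flats of $M$, form a
simplicial fan with support $\Sigma_M$. Thus $\B(M)$ is the order
complex of the proper part of the lattice of flats.
\end{theorem}

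There need not be a variety behind $M$, so Section \ref{section:sides}
does not apply. We will instead write down an explicit cycle, on a
well-chosen part of the ground set.

\begin{definition}
A set $I \subseteq [n]$ is \emph{sparse} if $|J| \leq 2r(J) - 1$ for
every nonempty $J \subseteq I$. We also define
\[
a(M) := \min \sum_{i=1}^{p} \big( 2r(P_i) - 1 \big),
\]
where the minimum is over all partitions $\{P_1, \ldots, P_p\}$ of $[n]$
into nonempty sets.
\end{definition}

We need two theorems of Edmonds. The first is the rank formula for the
matroid induced by a submodular function, applied to $2r - 1$.

\begin{theorem}\cite[Chapter 11]{Oxley}
The largest size of a sparse set of $M$ is $a(M)$. The ground set of a
matroid is a union of two independent sets if and only if
$|J| \leq 2r(J)$ for all subsets $J$.
\end{theorem}

The next proposition is close to known results on stable intersections
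of tropical linear spaces \cite{Speyer} and on sums of two Bergman fans
\cite{Bernstein}. We give a direct proof, in the spirit of weight
splitting for matroid intersection \cite{Frank}.

\begin{nproposition}\label{prop:meet}
Suppose that $[n]$ is sparse and $n = 2r-1$. For every $v \in \Z^n$, the
set $\Sigma_M \cap (\Sigma_M + v)$ is nonempty and connected.
\end{nproposition}

\begin{proof}
Let $\mu(x)$ be the minimum $x$-weight of a basis, and put
\[
\Phi(x) := \mu(x) + \mu(x - v) - \sum_{i=1}^n x_i.
\]
Fix $i \in [n]$ and add a parallel copy of $i$ to $M$. The $2r$ elements
of the resulting matroid split into two independent sets. So $M$ has
bases $B$ and $B'$ with union $[n]$ and intersection $\{i\}$, and
$\Phi(x) \leq x_i - \sum_{j \in B'} v_j$ for all $x$. As this holds for
each $i$, only finitely many integer vectors $x \leq 0$ satisfy
$\Phi(x) \geq \Phi(0)$. Choose one with the least coordinate sum.

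Suppose that some $i$ lies in no basis of minimum $x$-weight, and lower
$x_i$ by $1$. Then $\mu(x)$ is unchanged, $\mu(x - v)$ drops by at most
$1$, and $-\sum x_j$ rises by $1$. So $\Phi$ does not decrease, which
contradicts the choice of $x$. Hence $x \in \tB(M)$. The same argument
shows that $x - v \in \tB(M)$.

By the description in terms of circuits, $\tB(M)$ and $\tB(M) + v$ are
closed under adding multiples of $\one$ and under coordinatewise maxima.
If $x$ and $y$ lie in both sets, then so does the path
$s \mapsto \max(x, y + s\one)$, which joins $x$ to $y$ modulo $\R\one$.
\end{proof}

\begin{nproposition}\label{prop:tight}
Suppose that $[n]$ is sparse and $n = 2r-1 \geq 3$. Then $\Sigma_M$ does
not embed in $\R^{n-2}$.
\end{nproposition}

\begin{proof}
Let $\F$ and $\G$ be maximal chains of proper nonempty flats. Together
they give $2r - 2 = n-1$ vectors $e_F$ in the lattice $\Z^n/\Z\one$. Let
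$\det(\F,\G)$ be their determinant. These vectors and $\one$ generate the
same lattice as the indicator vectors of the blocks of the two
partitions of $[n]$ cut out by $\F$ and $\G$. Those indicator vectors
form the incidence matrix of a bipartite graph, which is totally
unimodular. So $\det(\F,\G)$ is $0$ or $\pm 1$.

In the join $\B(M) * \B(M)$, consider the $(n-2)$-chain modulo $2$
\[
z := \sum_{\F, \G} \det(\F,\G) \; \F * \G.
\]
It is a cycle. Indeed, remove the flat $F_i$ from $\F$. If there are $h$
flats $F$ strictly between $F_{i-1}$ and $F_{i+1}$, then the sets
$F - F_{i-1}$ partition $F_{i+1} - F_{i-1}$, so
$\sum_F e_F = e_{F_{i+1}} + (h-1) e_{F_{i-1}}$. This vector is in the
span of the remaining ones, so the $h$ determinants add up to zero. The
same holds for $\G$. Let $Z$ be the support of $z$. Since
$\det(\F,\G) = 0$ when the chains share a flat, a point of $Z$ is a pair
$(x,y)$ of distinct points of $\Sigma_M$. Exchanging $x$ and $y$ is a
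free involution $\iota$ which preserves $z$.

The map $(x,y) \mapsto x - y$, followed by radial projection, is an odd
map $\psi : Z \to S^{n-2}$. Choose an integer vector $v$ outside all the
proper subspaces of $\R^n/\R\one$ spanned by vectors $e_F$. If $v = x-y$
with $x$ and $y$ in the cones of $\F$ and $\G$, then
$\det(\F,\G) \neq 0$, the points $x$ and $y$ are determined by the two
chains, and they lie in the interiors of their cones. So the points of
$\Sigma_M \cap (\Sigma_M + v)$ correspond bijectively to the simplices
of $z$ whose image covers the direction of $v$. This finite set is
nonempty and connected by Proposition \ref{prop:meet}, so it has exactly
one element.

Consequently $\psi$ takes the cycle $z/\iota$ to the fundamental class
of $\R\PP^{n-2}$. Thus $w^{n-2} \neq 0$ on $Z/\iota$, where $w$ is the
class of the double cover, and there is no odd map $Z \to S^{n-3}$. An
embedding $g : \Sigma_M \to \R^{n-2}$ would give one, by normalizing
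$g(x) - g(y)$.
\end{proof}

\begin{ntheorem}\label{theorem:matroid}
Let $M$ be a loopless matroid of rank $r \geq 2$. The fan $\Sigma_M$
embeds in $\R^m$ if and only if $m \geq a(M) - 1$, and the Bergman
complex $\B(M)$ embeds in $S^m$ if and only if $m \geq a(M) - 2$. The
optimal embeddings are induced by generic linear maps.
\end{ntheorem}

\begin{proof}
Given a partition $\{P_1, \ldots, P_p\}$, let $R$ be the span of the
$e_{P_i}$ in $\R^n/\R\one$. Then $\Sigma_M/R$ is contained in
$\prod_i \Sigma_{M|P_i}$, so
\[
a(\Sigma_M) \leq (p-1) + 2\sum_i \big(r(P_i) - 1\big)
= \sum_i \big(2r(P_i) - 1\big) - 1.
\]
Proposition \ref{prop:linear} now gives the embeddings. For the converse
it is enough to show that $\Sigma_M$ does not embed in $\R^{a(M)-2}$.

Let $I$ be a sparse set of size $a(M) \geq 2$. Taking closures embeds
the proper part of the lattice of flats of $M|I$ in that of $M$, so
$\Sigma_{M|I}$ embeds in $\Sigma_M$. We may therefore assume that $[n]$
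is sparse, and we must show that $\Sigma_M$ does not embed in
$\R^{n-2}$.

If $n$ is odd, truncate $M$ to rank $(n+1)/2 \leq r$. The ground set
stays sparse, and the Bergman fan of the truncation is a subfan of
$\Sigma_M$, so Proposition \ref{prop:tight} applies. If $n$ is even, add
a coloop. The ground set stays sparse, and the new fan is
$\tB(M) \cong \Sigma_M \times \R$. By the odd case it does not embed in
$\R^{n-1}$, so $\Sigma_M$ does not embed in $\R^{n-2}$.
\end{proof}

The number $a(M)$ can be computed with polynomially many rank
evaluations \cite{DEPRY}, and hence so can the embedding dimension of
$\B(M)$. The proof above also shows that $a(\tB(M)) = a(M)$. This
equality was proved in \cite{DEPRY} for matroids realizable over $\C$,
and conjectured there in general. It is closely related to the results
of \cite{Antolini, Bernstein} on Hadamard products, and we regard it as
a by-product.

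Since $a(M) \leq 2r-1$, the extreme case takes the following form.

\begin{corollary}
The $(r-2)$-dimensional complex $\B(M)$ fails to embed in $S^{2r-4}$ if
and only if $M$ has a sparse set of $2r-1$ elements.
\end{corollary}

So there are finitely many minimal obstructions in each rank. In rank
$3$ they are the simple matroids on five points with no four collinear.
There are three of these, and their Bergman complexes are homeomorphic
to $K_5$, to $K_5$ with a triangle replaced by a tripod, and to
$K_{3,3}$.

In a thick geometric lattice every line has at least three points. Take
a basis $b_1, \ldots, b_r$, together with a third point on each line
$b_1b_i$. This is a sparse set of size $2r-1$, and we recover the
theorem of Tancer and Vorwerk \cite{Tancer}.

\section{The space of phylogenetic trees} \label{section:trees}

The space $\T_n$ of Billera, Holmes and Vogtmann \cite{Billera}
parameterizes rooted trees with $n$ labeled leaves by the lengths of
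their internal edges. It has dimension $n-2$. Ardila and Klivans
\cite{Ardila} showed that recording the distances between the leaves of
an equidistant tree identifies $\T_n$ with the Bergman fan of the
complete graph $K_n$, taken modulo the line $\R\one$. The lattice of
flats of $K_n$ is the partition lattice $\Pi_n$. It is not thick for
$n \geq 4$, because two disjoint edges form a line with only two points.

For a graph, the condition $|J| \leq 2r(J) - 1$ only needs to be checked
on connected edge sets $J$. There it says that a set of edges spanning
$j$ vertices has size at most $2j - 3$. This is Laman's condition from
rigidity theory.

\begin{theorem}\cite{Laman}
A graph on $n \geq 2$ vertices is generically rigid in the plane if and
only if it has a set of $2n-3$ edges, every nonempty subset of which has
at most $2j-3$ edges if it spans $j$ vertices.
\end{theorem}

The last corollary therefore turns rigidity into a topological property.

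\begin{corollary}
A connected graph on $n \geq 3$ vertices is generically rigid in the
plane if and only if its Bergman complex does not embed in $S^{2n-6}$.
\end{corollary}

In $K_n$, the edges which meet the vertex $1$ or the vertex $2$ form a
sparse set of size $2n-3$. So $a(K_n) = 2n-3$, and Theorem
\ref{theorem:matroid} gives the following result.

\begin{corollary}
For $n \geq 3$, the space of phylogenetic trees $\T_n$ embeds in
$\R^{2n-4}$ but not in $\R^{2n-5}$. The order complex of the proper part
of $\Pi_n$ embeds in $S^{2n-5}$ but not in $S^{2n-6}$.
\end{corollary}

Thus $2n-4$ generic linear combinations of differences of leaf distances
determine a tree in $\T_n$, and no smaller number of continuous
functions does. For $n = 4$ the link of the origin in $\T_4$ is the
Petersen graph, and the corollary says that this graph is not planar.
The obstruction is already present in the Bergman complex of $K_4$ minus
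an edge, which is a subdivision of $K_{3,3}$.

\end{document}
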